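\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathbf F}
\newcommand{\n}{\mathbf n}

\begin{document}
\title{Index two equatorial fillings and the Lawson band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the restrictions of Bernstein and Ketover on index two minimal surfaces in $\Sph^3$ bounded by a great circle. The proof also shows that the Lawson band is the only such M\"obius band, as they conjectured.
\end{abstract}
\maketitle

\section{Introduction}
Write the points of $\Sph^3\subset\C^2$ as $(z,w)=(x_1+ix_2,x_3+ix_4)$, and let
$$
C=\{(e^{is},0):s\in\R\}.
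$$
A \emph{minimal surface bounded by $C$} will mean a compact connected surface $\Sigma$, minimally immersed in $\Sph^3$, whose boundary is mapped diffeomorphically onto $C$. It is \emph{embedded near $C$} if no interior point is mapped into $C$. Its Morse index $\mathrm{ind}_D(\Sigma)$ and nullity $\mathrm{null}_D(\Sigma)$ refer to variations vanishing on the boundary. The basic non-orientable example is the \emph{Lawson band} $\Sigma_{LB}$ of \cite{Lawson}, parameterized by
\begin{equation}\label{LBEqn}
(\cos t\,e^{is},\ \sin t\,e^{2is}),\qquad 0\leq t\leq\pi,\quad 0\leq s<\pi.
\end{equation}
It has index two. Motivated by Urbano's theorem on the Clifford torus \cite{Urbano}, Bernstein and Ketover \cite{BK} conjecture that no other minimal surface bounded by $C$ does.

To state their evidence, write the outward conormal as $\nu=(0,e^{i\theta(s)})$. The \emph{winding speed} and the \emph{Euler number} are
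$$
\kappa=\theta'\quad\text{and}\quad e(\Sigma)=\frac1{2\pi}\int_0^{2\pi}\kappa\,ds.
$$
For non-orientable $\Sigma$ the \emph{genus} is $g(\Sigma)=1-\chi(\Sigma)$. ``Up to symmetry'' means up to an orthogonal map preserving $C$. The following is \cite[Theorem 1.3]{BK}.

\begin{thm}\label{MainThm}
A minimal surface $\Sigma$ bounded by $C$ of index two is non-orientable and has the following properties.
\begin{enumerate}
\item If $\Sigma$ is embedded, then $|e(\Sigma)|\leq g(\Sigma)+1$. If $\Sigma$ is embedded near $C$ and $g(\Sigma)=1$, then $|e(\Sigma)|=2$.
\item If $g(\Sigma)=1$, then $1\leq\mathrm{null}_D(\Sigma)\leq3$, and the nullity is one exactly when $\Sigma=\Sigma_{LB}$ up to symmetry.
\item If $g(\Sigma)=1$ and $|\kappa|\geq1$, then $\Sigma=\Sigma_{LB}$ up to symmetry.
\item If $\Sigma$ is embedded, then $g(\Sigma)\neq2$.
\end{enumerate}
\end{thm}

We obtain all the assertions about M\"obius bands at once from a stronger statement, which is \cite[Conjecture 1.2]{BK}.

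\begin{thm}\label{RigidThm}
Up to symmetry, $\Sigma_{LB}$ is the only minimal M\"obius band bounded by $C$ of index two.
\end{thm}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Non-orientability is part of Lemma \ref{BasicLem}. The first claim of Item (1) and Item (4) make up Proposition \ref{EmbProp}. The remaining claims follow from Theorem \ref{RigidThm}, since $e(\Sigma_{LB})=2$ and, by Proposition \ref{LBProp}, $\mathrm{null}_D(\Sigma_{LB})=1$.
\end{proof}

Theorem \ref{RigidThm} also identifies the least area minimal M\"obius band bounded by $C$, which has index two by \cite[Theorem 1.1]{BKW}. It is a quick consequence of the following fact, in which the index plays no role.

\begin{thm}\label{SymThm}
Every minimal M\"obius band bounded by $C$ is invariant under $(z,w)\mapsto(-z,w)$.
\end{thm}

The reason is that the boundary of a M\"obius band is the square of its core. The monodromy of the sinh-Gordon linear system along $C$ is therefore the square of an antilinear map, and its negative eigenvalues are double. One application of the argument principle then shows that $\kappa$ has period $\pi$. This replaces the Sturm--Hurwitz arguments, the curve shortening approximation and the analysis of nodal sets of Jacobi fields in \cite{BK}.

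Section \ref{NodalSec} condenses arguments of \cite{BK}, and the idea of detecting ruled surfaces by comparing two rotational Jacobi fields also comes from there. The linear system is the usual one in the theory of minimal and constant mean curvature tori \cite{Hitchin,PS}; see \cite{Klein} for the asymptotics of its monodromy. The doubling of eigenvalues is Kramers' degeneracy argument from quantum mechanics. Its use here is modeled on the theorem of Borg and Hochstadt \cite{Borg,Hochstadt} that a Hill potential whose antiperiodic eigenvalues are all double has half the given period. We prove what we need of these directly.

\begin{rem}
There is a further reason to avoid nodal counts for Jacobi fields. The proofs of Items (2) and (3) in \cite[Propositions 3.3 and 4.5]{BK} infer index at least three from a Jacobi field with six nodal domains on the orientation cover. This step appears to need more justification, since Courant's argument gives only index at least two. For example, give $[0,\pi]\times\R/2\pi\mathbb Z$ the metric $dx^2+3dy^2$. On Dirichlet functions that are odd under $(x,y)\mapsto(\pi-x,y+\pi)$, the operator $\Delta+4$ has index two, yet it annihilates $\sin x\cos3y$.
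\end{rem}

\section{Preliminary observations}
\subsection{Notation}
Let $\n=(n_1,\dots,n_4)$ be a local unit normal and $A$ the second fundamental form. We treat normal sections as functions that change sign with $\n$. The Jacobi operator and the index form are
$$
\mathcal L=\Delta+|A|^2+2,\qquad Q(u)=\int_\Sigma|\nabla u|^2-(|A|^2+2)u^2,
$$
and eigenvalues are Dirichlet eigenvalues of $-\mathcal L$. Schwarz reflection continues $\Sigma$ analytically across $C$, and $A$ is the real part of the holomorphic Hopf differential \cite{Lawson}. Setting $R_{ij}=x_in_j-x_jn_i$, one has the standard identities
$$
\Delta x_i=-2x_i,\qquad \mathcal Ln_i=2n_i,\qquad \mathcal LR_{ij}=0.
$$

Along $C$ take $\mathbf T=(ie^{is},0)$ and $\n=(0,ie^{i\theta})$. Then $A(\mathbf T,\mathbf T)=A(\nu,\nu)=0$ and $A(\mathbf T,\nu)=\kappa$, so $\partial_\nu\n=-\kappa\mathbf T$. Hence $x_4$, $R_{12}$, $R_{34}$ and $u_\phi=n_1\cos\phi+n_2\sin\phi$ all vanish on the boundary, where
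\begin{equation}\label{BdryEqn}
\partial_\nu x_4=\sin\theta,\qquad \partial_\nu u_\phi=\kappa\sin(s-\phi),\qquad \partial_\nu R_{12}=-\kappa,\qquad \partial_\nu R_{34}=1.
\end{equation}

If $A\equiv0$, then $\Sigma$ is immersed in a great sphere, and attaching a hemisphere along $C$ produces a covering of that sphere. So $\Sigma$ is a hemisphere, which has index zero. Otherwise the Hopf differential has isolated zeros, and so do $A$ and $\kappa$.

\subsection{Consequences of index two}
\begin{lem}\label{BasicLem}
Suppose $\mathrm{ind}_D(\Sigma)=2$. Then:
\begin{enumerate}
\item $Q\geq0$ on the $L^2$-orthogonal complement of $n_1$ and $n_2$;
\item $\Sigma$ is non-orientable, and each $u_\phi$ has exactly one nodal domain in $\Sigma$;
\item at most two nodal domains of $x_4$ are two-sided.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{BdryEqn}, $n_1$ and $n_2$ are independent eigensections with eigenvalue $-2$. They therefore account for the whole negative spectrum, which gives (1). In particular the lowest eigenvalue is double, which cannot happen when the normal bundle is trivial. The restriction of $u_\phi$ to a nodal domain, extended by zero, again minimizes the Rayleigh quotient. It is thus an eigensection, and unique continuation gives (2). Finally, a two-sided nodal domain $\Omega$ of $x_4$ supports the section $x_41_\Omega\n$, on which $Q$ equals $-\int_\Omega|A|^2x_4^2<0$. This gives (3).
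\end{proof}

\section{Nodal counts on embedded surfaces}\label{NodalSec}
\begin{lem}\label{EulerLem}
Let $u$ be $x_4$ or $u_\phi$ on a non-orientable $\Sigma$. Suppose $u$ has $d$ nodal domains and $p$ interior zeros at which $\nabla u=0$, and that $\partial_\nu u$ has $b$ zeros counted with multiplicity. Then
$$
d\geq1-g(\Sigma)+\tfrac b2+p.
$$
\end{lem}
\begin{proof}
The zero set of $u$ is a finite graph $\Gamma\supset\partial\Sigma$, and $2k$ arcs leave an interior zero of order $k$ \cite{Cheng}. By reflection, a zero of $\partial_\nu u$ of order $k$ is a vertex of degree $k+2$. So $\chi(\Gamma)=\sum_v(1-\frac12\deg v)\leq-\frac b2-p$. Each nodal domain has Euler characteristic at most one, so $\chi(\Sigma)\leq\chi(\Gamma)+d$.
\end{proof}

We also need Whitney's congruence (see \cite{Massey}): a closed connected surface smoothly embedded in $\Sph^4$ has normal Euler number congruent to $2\chi$ modulo $4$. If $\Sigma$ is embedded, push its interior to one side of $\Sph^3\subset\Sph^4$ and cap $C$ with a standard disk on the other side. The resulting surface has normal Euler number $\pm e(\Sigma)$, so
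\begin{equation}\label{WhitneyEqn}
e(\Sigma)\equiv2g(\Sigma)\pmod4.
\end{equation}

\begin{prop}\label{EmbProp}
If $\Sigma$ is embedded and has index two, then $|e(\Sigma)|\leq g(\Sigma)+1$ and $g(\Sigma)\neq2$.
\end{prop}
\begin{proof}
A nodal domain of $x_4$ is a properly embedded surface without boundary in one of the open balls $\{\pm x_4>0\}$, so it is two-sided. Thus $d\leq2$ by Lemma \ref{BasicLem}, while $b\geq2|e(\Sigma)|$ by \eqref{BdryEqn}. Lemma \ref{EulerLem} gives the inequality.

Suppose $g(\Sigma)=2$. Let $\Sigma$ have $b_0$ boundary umbilics and $p_0$ interior umbilics, counted with multiplicity. The double of the orientation cover has Euler characteristic $-4$, so the Hopf differential has eight zeros on it. That is, $2b_0+4p_0=8$. For $u_\phi$ we have $d=1$ and $b=b_0+2$, so Lemma \ref{EulerLem} reads
$$
\tfrac{b_0}2+p\leq1.
$$
Hence $b_0\leq2$, and there is an interior umbilic. Every $\nabla u_\phi$ vanishes at that point, and we may choose $\phi$ so that $u_\phi$ does too. Then $p\geq1$, and so $b_0=0$. Thus $\kappa$ has no zeros and $0<|e(\Sigma)|\leq3$, contrary to \eqref{WhitneyEqn}.
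\end{proof}

\section{Boundary monodromy and symmetry of M\"obius bands}
In this section $\Sigma$ is a minimal M\"obius band bounded by $C$, of any index.

\subsection{Conformal coordinates}
Uniformize $\Sigma$ by a conformal immersion $\F:[0,L]\times\R\to\Sph^3$ whose deck group is generated by the glide reflection
$$
\zeta(x,y)=(L-x,y+\ell).
$$
Write the metric as $e^{2\omega}(dx^2+dy^2)$, so that $\omega\circ\zeta=\omega$. The function $A(\partial_y,\partial_y)$ is harmonic, periodic in $y$ and zero on the boundary, so it vanishes. Its harmonic conjugate $\pm A(\partial_x,\partial_y)$ is then a non-zero constant, which we normalize to $\pm1$ by scaling the strip. The Gauss equation and the fact that $C$ is a geodesic become
\begin{equation}\label{SGEqn}
\omega_{xx}+\omega_{yy}+e^{2\omega}-e^{-2\omega}=0,\qquad \omega_x(0,y)=0.
\end{equation}
Solutions of \eqref{SGEqn} are analytic up to $x=0$, and so are determined by their values on that line.

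On $x=0$ we have $ds=e^\omega dy$ and, after reflecting $\Sigma$ if necessary, $\kappa=e^{-2\omega}$. With $m=e(\Sigma)>0$, this gives
\begin{equation}\label{LengthEqn}
\int_0^{2\ell}e^{\omega(0,y)}dy=2\pi,\qquad\int_0^{2\ell}e^{-\omega(0,y)}dy=2\pi m.
\end{equation}

\begin{lem}\label{EvenLem}
The integer $m$ is even.
\end{lem}
\begin{proof}
Choose $\n$ so that the frame $\mathcal F=(\F,e^{-\omega}\F_x,e^{-\omega}\F_y,\n)$ lies in $SO(4)$. Then $\mathcal F\circ\zeta=\mathcal F\cdot\mathrm{diag}(1,-1,1,-1)$. The last matrix is a rotation by $\pi$ in a plane, so both of its lifts to $\mathrm{Spin}(4)$ have square $-1$. A lift of $\mathcal F$ therefore changes sign under $\zeta^2$, and the loop $\mathcal F(0,\cdot)$ is non-trivial in $\pi_1(SO(4))=\mathbb Z_2$. Up to a constant factor this loop is $\mathrm{diag}(e^{is},e^{i\theta})$, whose class is $1+m$.
\end{proof}

\subsection{The monodromy}
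For $\lambda\in\C\setminus\{0\}$, consider the system $\psi_y=U\psi$, $\psi_x=V\psi$ for a $\C^2$-valued function on the strip, where
$$
U=\frac12\begin{pmatrix}i\omega_x&\lambda e^\omega+e^{-\omega}\\-\lambda^{-1}e^\omega-e^{-\omega}&-i\omega_x\end{pmatrix},\quad
V=\frac i2\begin{pmatrix}-\omega_y&\lambda e^\omega-e^{-\omega}\\\lambda^{-1}e^\omega-e^{-\omega}&\omega_y\end{pmatrix}.
$$
The off-diagonal entries of $U_x-V_y+[U,V]$ vanish identically, and the diagonal entries vanish by \eqref{SGEqn}. So the solutions form a two-dimensional space. On $x=0$, define $Y(y)=Y(y,\lambda)$ and the \emph{monodromy} $M=M(\lambda)$ by
$$
Y'=UY,\qquad Y(0)=I,\qquad M=Y(2\ell).
$$
These matrices have determinant one, are holomorphic in $\lambda$, and are real when $\lambda$ is real.

\begin{lem}\label{KramersLem}
If $\lambda$ is real and $M(\lambda)$ has a negative eigenvalue, then $M(\lambda)=-I$.
\end{lem}
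\begin{proof}
For real $\lambda$ we have $\overline{U\circ\zeta}=U$ and $\overline{V\circ\zeta}=-V$. Hence $G\psi=\overline{\psi\circ\zeta}$ is an antilinear map of the solution space. Its square is translation by $2\ell$ in $y$, which is represented by $M$. Suppose $G^2\psi=\mu\psi$ with $\mu<0$ and $\psi\neq0$. Then $G\psi$ is an eigenvector with the same eigenvalue. It is independent of $\psi$, because $G\psi=c\psi$ would give $\mu=|c|^2$. So $M=\mu I$, and $\det M=1$ forces $\mu=-1$.
\end{proof}

We also need the behavior of $Y$ for large $\lambda$. Abbreviate $\omega(y)=\omega(0,y)$, write $\lambda=4k^2$, and set
$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}e^{-\omega/2}&0\\0&2ke^{\omega/2}\end{pmatrix}.
$$
The matrix $\Phi(y)=S(y)Y(y)S(0)^{-1}$ satisfies
$$
\Phi'=\left(kJ-\tfrac{\omega'}4[J,X]+O(|k|^{-1})\right)\Phi.
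$$
The substitution $\Phi=(I+\frac{\omega'}{4k}X)\Psi$ cancels the middle term and leaves $\Psi'=(kJ+O(|k|^{-1}))\Psi$. Variation of constants and Gronwall's inequality now give, uniformly for $|y|\leq2\ell$ as $|k|\to\infty$,
\begin{equation}\label{AsymEqn}
S(y)Y(y)S(0)^{-1}=\begin{pmatrix}\cos ky&\sin ky\\-\sin ky&\cos ky\end{pmatrix}+O\big(|k|^{-1}e^{|y\,\mathrm{Im}\,k|}\big).
\end{equation}

\subsection{Halving the period}
\begin{prop}\label{HalfProp}
For all $y$, $\omega(y+\ell)=\omega(y)$.
\end{prop}
\begin{proof}
The origin of the $y$-axis is arbitrary, so it suffices to show that $\delta=\omega(\ell)-\omega(0)$ is zero. Let
$$
Z=Y(\ell)+Y(-\ell)=Y(-\ell)(M+I),\qquad D(\lambda)=Z_{11}-Z_{22}.
$$
Then $D$ is holomorphic on $\C\setminus\{0\}$ and vanishes wherever $M=-I$. Replacing $\lambda$ by $1/\lambda$ conjugates $Y$ by $J$, so
\begin{equation}\label{OddEqn}
D(1/\lambda)=-D(\lambda).
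\end{equation}
Suppose $\delta\neq0$. Fix a large integer $N$ and put $r=(2N\pi/\ell)^2$. We count the zeros of $D$ in the annulus $1/r<|\lambda|<r$ in two ways.

\emph{Step 1: There are exactly $2N$ zeros.} By \eqref{AsymEqn},
$$
D=4\sinh(\delta/2)\cos k\ell+O\big(|k|^{-1}e^{\ell|\mathrm{Im}\,k|}\big).
$$
On $|\lambda|=r$, that is, on $|k|\ell=N\pi$, we have $|\cos k\ell|\geq ce^{\ell|\mathrm{Im}\,k|}$ with $c>0$ independent of $N$. So the first term dominates there. It is an entire function of $\lambda$ with $N$ zeros in $|\lambda|<r$. Hence $D$ has winding number $N$ on $|\lambda|=r$ and, by \eqref{OddEqn}, winding number $-N$ on $|\lambda|=1/r$.

\emph{Step 2: $M=-I$ at $\lambda=\pm1$ and at $N-2$ points with $1<|\lambda|<r$.} For real $\lambda$, let $\Theta(\lambda)$ be the clockwise angle through which the first column of $Y$ turns over $0\leq y\leq2\ell$. At $\lambda=\pm1$ we have $U=\frac12(e^{-\omega}\pm e^\omega)J$ on $x=0$. Thus $Y$ is a rotation, and \eqref{LengthEqn} gives
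$$
\Theta(\pm1)=(m\pm1)\pi.
$$
At $\lambda=r$, \eqref{AsymEqn} shows that the first column of $\Phi$ turns through $2N\pi+o(1)$. The first column of $Y$ differs from it by a positive diagonal matrix, and so lies in the same quadrant. Thus $\Theta(r)>(2N-1)\pi$. At $\lambda=-r$ the number $k$ is imaginary, and \eqref{AsymEqn} gives $Y_{11}>0$ on $[0,2\ell]$. Thus $\Theta(-r)<\pi/2$.

Since $m$ is even, it follows that $\Theta$ takes each of the $N$ values $\pi,3\pi,\dots,(2N-1)\pi$ on $(-r,-1]\cup[1,r)$, two of them at $\pm1$. At such a point $(1,0)$ is an eigenvector of $M$ with a negative eigenvalue, so $M=-I$ by Lemma \ref{KramersLem}.

\emph{Step 3: $D$ vanishes to order at least three at $\pm1$.} At these points $\partial_\lambda U=\frac12e^\omega X$ and $Y$ is a rotation. Hence
$$
\partial_\lambda M=M\int_0^{2\ell}Y^{-1}(\partial_\lambda U)Y\,dy=-\frac12\int_0^{2\ell}e^\omega\,Y^{-1}XY\,dy
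$$
is real, symmetric and trace-free. If it were non-zero, then $M$ would have two distinct negative eigenvalues for nearby real $\lambda$, contrary to Lemma \ref{KramersLem}. So $M+I$, and with it $D$, vanishes to order at least two. The order of $D$ is odd by \eqref{OddEqn}.

By Steps 2 and 3 and \eqref{OddEqn}, $D$ has at least $2(N-2)+6=2N+2$ zeros in the annulus. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SymThm}]
By Proposition \ref{HalfProp} and uniqueness for \eqref{SGEqn}, $\omega$ is $\ell$-periodic in $y$ on the whole strip. So $\F(x,y+\ell)$ and $\F(x,y)$ have the same first and second fundamental forms, and their frames $\mathcal F$ differ by a fixed orthogonal map. On $x=0$, translation by $\ell$ advances $s$ by $\pi$ and $\theta$ by $m\pi\in2\pi\mathbb Z$. The map is therefore $\mathcal R(z,w)=(-z,w)$:
\begin{equation}\label{SymEqn}
\F(x,y+\ell)=\mathcal R\F(x,y),\qquad\n(x,y+\ell)=\mathcal R\n(x,y).
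\end{equation}
\end{proof}

\section{M\"obius bands of index two}
\begin{proof}[Proof of Theorem \ref{RigidThm}]
Let $\Sigma$ be a minimal M\"obius band of index two, in the coordinates above. Its normal sections are the functions $u$ on the strip with $u\circ\zeta=-u$. Such a function is $\ell$-periodic in $y$ exactly when it is odd about $x=L/2$. Thus the $\ell$-periodic Dirichlet sections correspond to the Dirichlet functions on the cylinder
$$
\mathcal C=[0,L/2]\times\R/\ell\mathbb Z.
$$
By \eqref{SymEqn}, $n_1$ and $n_2$ change sign under translation by $\ell$, so they are orthogonal to these sections. By Lemma \ref{BasicLem}, $\mathcal C$ is stable. Also by \eqref{SymEqn}, $R_{12}$ and $R_{34}$ are $\ell$-periodic, so they are Dirichlet Jacobi fields on $\mathcal C$. Both are then first eigenfunctions of $\mathcal C$, and hence are proportional. By \eqref{BdryEqn}, $\kappa$ is constant.

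Uniqueness for \eqref{SGEqn} now shows that $\omega$ is independent of $y$. The segments on which $y$ is constant are thus geodesics of $\Sigma$ of a common length. As $A(\partial_x,\partial_x)=0$, they are arcs of great circles. They leave $C$ in the direction $-\nu$ and end on $C$, so their length is $j\pi$ for an integer $j\geq1$. After a rotation of the $w$-plane, a fundamental domain for $\Sigma$ is parameterized by
$$
(\cos t\,e^{is},\ \sin t\,e^{ims}),\qquad0\leq t\leq j\pi,\quad0\leq s<\pi.
$$
The nodal domains of $x_4=\sin t\sin ms$ are $jm$ open rectangles, so $jm\leq2$ by Lemma \ref{BasicLem}. Since $m$ is even and positive, $m=2$ and $j=1$. This is \eqref{LBEqn}, which has index two by Proposition \ref{LBProp}.
\end{proof}

\appendix
\section{Index and nullity of the Lawson band}
The following is computed in \cite[Appendix B]{BK} by separating variables. A Jacobi field without zeros shortens the computation.

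\begin{prop}\label{LBProp}
$\mathrm{ind}_D(\Sigma_{LB})=2$ and $\mathrm{null}_D(\Sigma_{LB})=1$.
\end{prop}
\begin{proof}
In the coordinates \eqref{LBEqn} the metric is $dt^2+\rho^2ds^2$ with $\rho^2=\cos^2t+4\sin^2t$, and $\n=\rho^{-1}(2i\sin t\,e^{is},-i\cos t\,e^{2is})$. Therefore
\begin{gather*}
R_{34}=-\rho^{-1}\sin t\cos t,\qquad n_1+in_2=2i\rho^{-1}\sin t\,e^{is},\\
(R_{13}-R_{24})+i(R_{14}+R_{23})=-i\rho^{-1}(1+\sin^2t)e^{3is}.
\end{gather*}
Dirichlet sections split into modes $f(t)e^{iks}$, $k\in\mathbb Z$, with $f(0)=0$ and $f(\pi-t)=(-1)^{k+1}f(t)$. On the $k$-th mode $Q$ is a positive multiple of
$$
Q_k(f)=\int_0^\pi\left(f'^2+(k^2\rho^{-2}-|A|^2-2)f^2\right)\rho\,dt,
$$
which is strictly increasing in $|k|$.

Since $R_{34}$ has no zeros in $(0,\pi/2)$ or $(\pi/2,\pi)$, it is the first Dirichlet eigenfunction of $Q_0$ on both intervals. So $Q_0\geq0$ on functions with $f(\pi/2)=0$, and $Q_k$ is positive definite on them for $k\neq0$. Thus the even modes contribute nothing to the index and only $R_{34}$ to the nullity. It also follows that $Q_{\pm1}$ has at most one non-positive eigenvalue, and $n_1\pm in_2$ supplies a negative one. Finally, the last Jacobi field above gives a positive solution of the Euler--Lagrange equation of $Q_3$ on all of $[0,\pi]$. Hence $Q_k$ is positive definite for $|k|\geq3$.
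\end{proof}

\end{document}
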